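\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\irr}{{\operatorname{irr}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Del}{\Delta}
\newcommand{\Gam}{\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\zero}{\overrightarrow{0}}
\newcommand{\mone}{\overrightarrow{-1}}

\begin{document}
\title{A short proof of the Caporaso--Harris type formula for tropical Welschinger invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg, Kharlamov and Shustin showed that relative tropical Welschinger numbers do not depend on the point constraints, and obtained Caporaso--Harris type recursions for them. We give a short self-contained proof, in every genus, by recording a tropical curve through the moments of its edges. The proof also supplies a term that is missing from the multi-component recursion for some polygons.
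\end{abstract}

\section{Introduction}

Welschinger invariants \cite{W} are signed counts of real rational curves through generic points. For toric Del Pezzo surfaces and real points, Mikhalkin's correspondence theorem \cite{Mi1} turns them into counts of tropical curves. I.~Itenberg, V.~Kharlamov and E.~Shustin \cite{IKS} included these counts in a family of relative numbers of arbitrary genus. Their main result is that the relative numbers are invariants and obey recursions like those of L.~Caporaso and J.~Harris \cite{CH}; see \cite[Theorems 1, 3 and 4]{IKS}.

The aim of this note is to prove this result using only linear algebra and spanning trees.

Most of the work in \cite{IKS} goes into invariance. Following A.~Gathmann and H.~Markwig \cite{GM1}, one describes a curve by its edge lengths. Each loop imposes two equations on them, and these equations can be dependent. One therefore needs dimension estimates for degenerate curves (\cite[Proposition 2.23]{Mi1}, \cite[Proposition 3.9]{GM1}), a list of the walls of a moduli space, including an exceptional one, and a check for each shape of wall. Itenberg and Mikhalkin \cite{IM} replaced the parity checks by an identity for quantum numbers, and Block and G\"ottsche \cite[Section 7]{BG} extended this to relative constraints. These treatments, like the recent \cite{SS}, still rest on such estimates. Floor diagrams \cite{BM,ABL} give quick access to recursions, but concern special configurations only.

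We use moments in place of lengths. The moments of a trivalent curve form a cycle on its graph and satisfy no other equation (Lemma \ref{moments}), and a cycle given near one point of the plane extends to the whole curve (Lemma \ref{extend}). These two facts replace the moduli space, the dimension estimates and the list of walls. Two short computations remain, and they cover the exceptional and degenerate walls with no separate argument.

Several ingredients are borrowed. Moments and their conservation law come from \cite{Mi2}; see also \cite{Bl}, and \cite[Section 2.3]{MB} for relative cycles and deformations. The spanning tree condition and the use of edges along which a linear function grows go back to \cite{Mi1}. The three-term identity (\ref{sine}) is that of \cite{IM}, in the form used for rational curves in \cite{LP,Bl}. For the recursion we move one point far to the left, as in \cite{GM2,IKS}, and use the floors of \cite{BM}. Our contribution is to run the whole argument, in any genus, in moment coordinates.

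Section 2 sets up these coordinates, and Section 3 states the theorems. Invariance is proved in Section 4 and the recursions in Section 5. Section 6 contains two remarks.

One statement of \cite{IKS} has to be amended (we refer throughout to the arXiv version). The multi-component formula printed there can fail for polygons having both $(0,1)$ and $(-1,-1)$ as outer normals; see Section \ref{counter}. We prove it for all the other polygons, and find the exact correction term for these. The invariance theorem and the irreducible formula, which computes the Welschinger invariants, need no correction term.

\section{Preliminaries}

\subsection{Plane tropical curves}

A \emph{plane tropical curve} is a finite rectilinear graph in $\R^2$ with rational slopes and positive integer weights, balanced at every vertex. Its \emph{degree} is the multiset of weighted outward vectors of its ends. The degree determines the \emph{Newton polygon} $\Del$: the directions of the ends are the outer normals, and the total weight in each direction is the lattice length of the corresponding side. Polygons are taken up to translation and may be segments or points. The lattice perimeter $|\partial\Del|$ of a segment is twice its length.

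A curve is \emph{nodal} if its dual subdivision consists of triangles and parallelograms, that is, if each vertex is either trivalent or a transversal crossing of two straight branches. Separating the branches at the crossings gives a graph $\Gam$, the \emph{normalization}. The connected components of $\Gam$ are the irreducible components of the curve, and the \emph{genus} is $g=1-b_0(\Gam)+b_1(\Gam)$. The empty curve has genus $1$.

\subsection{Moments}

A \emph{type} is a finite trivalent graph $\Gam$, with unbounded edges allowed, together with a nonzero vector $m_e\in\Z^2$ for every oriented edge. The vector changes sign with the orientation. At each vertex the three outgoing vectors must add up to zero and span $\R^2$. Every component must have an end; it may be a single edge with two ends and no vertex. Degree and genus are defined as above.

A \emph{drawing} of $\Gam$ assigns a point $z_v\in\R^2$ to each vertex and a line $L_e$ parallel to $m_e$ to each edge, so that $z_v\in L_e$ whenever $v$ is an endpoint of $e$. The \emph{length} $\ell_e\in\R$ of an edge from $v$ to $w$ is defined by $z_w-z_v=\ell_em_e$. A drawing gives a map $h:\Gam\to\R^2$, under which the ends go to infinity along their outward vectors. It is \emph{positive} if all lengths are positive; the image of $h$ is then a tropical curve.

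Only finitely many types of given degree and genus have a positive drawing. Indeed, the number of vertices is $\#\{\text{ends}\}+2g-2$. By balancing, the sum of the absolute values of the first coordinates of the $m_e$, over the edges crossing a generic vertical line, depends only on the degree. This bounds the first coordinates, and horizontal lines bound the second ones.

The \emph{moment} of an oriented edge in a drawing is
$$\mu_e=m_e\wedge z,\qquad z\in L_e,$$
where $\wedge$ is the determinant. Let $\hG$ be the connected graph obtained by joining all ends of $\Gam$ at one new vertex $\infty$.

\begin{lemma}\label{moments}
The map sending a drawing to $\sum_e\mu_e\,e$ is a linear isomorphism from the space of drawings of $\Gam$ onto $H_1(\hG;\R)$. The dimension of this space is $r=\#\{\text{\rm ends}\}+g-1$.
\end{lemma}

\begin{proof}
Wedging the balancing condition at $v$ with $z_v$ shows that the outgoing moments add up to zero. So the moments form a cycle. Conversely, a cycle defines lines $L_e=\{z: m_e\wedge z=\mu_e\}$. At a vertex, two of the three lines meet in a single point. The third passes through it, since its equation is minus the sum of theirs. The dimension is $1-\chi(\hG)$.
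\end{proof}

A \emph{marking} of $\Gam$ is a sequence of distinct edges $e_1,\dots,e_r$ whose complement is a spanning tree of $\hG$. Equivalently, $\mu_{e_1},\dots,\mu_{e_r}$ are coordinates on $H_1(\hG;\R)$. Each $e_i$ then lies on a unique simple cycle with no other marked edge, its \emph{fundamental cycle}.

\begin{lemma}\label{extend}
Fix a drawing of $\Gam$ in which all lengths are nonnegative and the edges of length zero contain no cycle. For $z\in\R^2$, let $\Gam_z$ be the preimage under $h$ of a small open disc about $z$, viewed as a type whose ends are the pieces of edges leaving $z$. Then every drawing of $\Gam_z$ extends to a drawing of $\Gam$.
\end{lemma}

\begin{proof}
Take an end of $\Gam_z$, with outward vector $m$. Walk along it in $\Gam$, and leave each vertex by an edge $e$ with $\langle m_e,m\rangle>0$; balancing provides one. The function $\langle h-z,m\rangle$ is positive and nondecreasing along the walk, and is constant only on edges of length zero. So the walk neither returns to $h^{-1}(z)$ nor visits a vertex twice, and it arrives at $\infty$. Prolonging each end of $\Gam_z$ by such a walk turns any cycle of $\hG_z$ into a cycle of $\hG$ with the same coefficients on the edges of $\Gam_z$. Now apply Lemma \ref{moments}.
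\end{proof}

\section{Tropical Welschinger invariants}

\subsection{Relative tropical Welschinger numbers}

The letters $\alpha,\beta$ denote finitely supported sequences of nonnegative integers, ordered termwise. We write $\|\alpha\|=\sum\alpha_k$ and $J\alpha=\sum(2k-1)\alpha_k$, and $\theta_k$ is the $k$-th unit sequence. Binomial and multinomial coefficients of sequences are products over the terms. A set of ends or points \emph{has weights} $\alpha$ if it consists of $\alpha_k$ elements of weight $2k-1$ for each $k$.

Let $\Del$ be a convex lattice polygon and $\sigma$ its leftmost face, of lattice length $|\sigma|\ge0$. Let $J\alpha+J\beta=|\sigma|$ and $g\in\Z$. Ends of direction $(-1,0)$ are called \emph{left}. A curve has degree $\Del^{\alpha,\beta}$ if its Newton polygon is $\Del$, its left ends have weights $\alpha+\beta$, and its other ends have weight $1$. Put
$$n=|\partial\Del|-|\sigma|+\|\beta\|+g-1,\qquad\text{so that}\quad r=\|\alpha\|+n .$$
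A \emph{configuration} $\bp=(p_1,\dots,p_r)$ consists of $\|\alpha\|$ \emph{boundary points} on the line $\{-\infty\}\times\R$, with prescribed weights $\alpha$, followed by $n$ \emph{finite points} in $\R^2$. Configurations form a vector space $\Omega=\R^{\|\alpha\|+2n}$. A curve \emph{passes through} $\bp$ if it contains the finite points and has a left end of the prescribed weight at the ordinate of each boundary point. Its remaining left ends are \emph{free}.

The \emph{Welschinger multiplicity} $W(T)$ of a nodal curve is $0$ if some edge has even weight. Otherwise it is $(-1)^s$, where $s$ counts the lattice points interior to the triangles of the dual subdivision. Consider the nodal curves of degree $\Del^{\alpha,\beta}$ and genus $g$ through $\bp$. Let $W(\Del,\alpha,\beta,g,\bp)$ be the sum of $W(T)$ over those in which every component has a left end, and $W^\irr(\Del,\alpha,\beta,g,\bp)$ the sum over the irreducible ones.

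\begin{theorem}\label{inv}
For $\bp$ outside a finite union of hyperplanes in $\Omega$, the sums $W(\Del,\alpha,\beta,g,\bp)$ and $W^\irr(\Del,\alpha,\beta,g,\bp)$ are finite and independent of $\bp$.
\end{theorem}

We then drop $\bp$ from the notation, and set both numbers to $0$ if $n<0$. The definition includes the initial values. If $\Del=\sigma$, the curves are unions of horizontal lines. So $W=1$ if $\alpha+\beta=(|\sigma|)$ and $g=1-|\sigma|$, and $W^\irr=1$ if in addition $|\sigma|=1$; all other values are $0$.

\subsection{Recursive formula for multi-component invariants}

Let $\Xi$ consist of the point and of the polygons with $|\sigma|>0$ whose sides have slopes $0$, $-1$ or $\infty$. Write a two-dimensional $\Del\in\Xi$ as
$$0\le x\le x_1,\qquad y_0\le y\le y_1,\qquad s_0\le x+y\le s_1,$$
with every bound attained. A subset $\daleth$ of the set of two symbols $\{\zero,\mone\}$ is \emph{allowed} if it contains $\zero$ only when both $(0,1)$ and $(1,1)$ are outer normals to sides of $\Del$, and contains $\mone$ only when both $(-1,-1)$ and $(0,-1)$ are. The \emph{peeling} $l_\daleth(\Del)$ is cut out of $\Del$ by $x\ge1$, by $y\le y_1-1$ if $\zero\in\daleth$, and by $x+y\ge s_0+1$ if $\mone\in\daleth$. Its leftmost face is denoted by $\sigma'$. An allowed set is \emph{admissible} if $l_\daleth(\Del)\in\Xi$. These are the peelings and admissible sets of \cite{IKS}, written in coordinates.

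\begin{theorem}\label{multi}
Let $\Del\in\Xi$ be two-dimensional, $J\alpha+J\beta=|\sigma|$ and $g\in\Z$. Then
\begin{multline}\label{rec}
W(\Del,\alpha,\beta,g)=\sum_{k:\,\beta_k>0}W(\Del,\alpha+\theta_k,\beta-\theta_k,g)\\
+\sum\binom{\alpha}{\alpha'}\binom{\beta'}{\beta}W(l_\daleth(\Del),\alpha',\beta',g')-E .
\end{multline}
The second sum is over admissible $\daleth$ and over $(\alpha',\beta')\ne(\alpha,\beta)$ and $g'$ with
\begin{equation}\label{cond}
\alpha'\le\alpha,\quad\beta'\ge\beta,\quad J\alpha'+J\beta'=|\sigma'|,\quad g-g'=\|\beta'-\beta\|-1 .
\end{equation}
The term $E$ vanishes unless both $(0,1)$ and $(-1,-1)$ are outer normals to sides of $\Del$. In all cases,
\begin{equation}\label{E}
E=\sum\binom{n-1}{n_0-1}W^\irr(\Del_0,0,0,g_0)\,W(\Del_1,\alpha,\beta,g_1).
\end{equation}
Here $\Del=\Del_0+\Del_1$ and $g=g_0+g_1-1$, the polygon $\Del_0$ is two-dimensional with a vertex as its leftmost face, and $n_0=|\partial\Del_0|+g_0-1$ satisfies $1\le n_0\le n$.
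\end{theorem}

Theorem 3 of \cite{IKS} is formula (\ref{rec}) without $E$. Of the five standard polygons of \cite[Section 2.2]{IKS}, only the hexagon can have $E\ne0$.

\subsection{Recursive formula for irreducible invariants}

\begin{theorem}\label{irr}
Under the same hypotheses,
\begin{multline*}
W^\irr(\Del,\alpha,\beta,g)=\sum_{k:\,\beta_k>0}W^\irr(\Del,\alpha+\theta_k,\beta-\theta_k,g)\\
+\sum\frac1{\nu!}\binom{\alpha}{\alpha^{(1)},\dots,\alpha^{(\nu)}}\frac{(n-1)!}{n_1!\cdots n_\nu!}
\prod_{i=1}^\nu\binom{\beta^{(i)}}{\widetilde\beta^{(i)}}W^\irr(\Del^{(i)},\alpha^{(i)},\beta^{(i)},g^{(i)}).
\end{multline*}
The second sum is over admissible $\daleth$, integers $\nu\ge0$, and ordered lists of $\nu$ tuples $(\Del^{(i)},\alpha^{(i)},\beta^{(i)},g^{(i)},\widetilde\beta^{(i)})$ such that
\begin{gather*}
\Del^{(i)}\in\Xi,\qquad J\alpha^{(i)}+J\beta^{(i)}=|\sigma^{(i)}|,\qquad 0\ne\widetilde\beta^{(i)}\le\beta^{(i)},\\
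\sum\Del^{(i)}=l_\daleth(\Del),\qquad\sum\alpha^{(i)}\le\alpha,\qquad\sum(\beta^{(i)}-\widetilde\beta^{(i)})=\beta,\\
\sum(g^{(i)}+\|\widetilde\beta^{(i)}\|-1)=g .
\end{gather*}
Here $n_i\ge0$ is the value of $n$ for the $i$-th tuple.
\end{theorem}

This is Theorem 4 of \cite{IKS}; the factor $1/\nu!$ is the factorization by permutations prescribed there. The six possible normals are permuted transitively by an element of $SL(2,\Z)$, so Theorem \ref{irr} also computes the factors $W^\irr$ in (\ref{E}). The two theorems and the initial values thus determine all the invariants with $\Del\in\Xi$.

\section{Invariance of tropical Welschinger numbers}\label{sec-inv}

In this section $\Del$ is arbitrary, and all types have degree $\Del^{\alpha,\beta}$ and genus $g$.

\subsection{Generic configurations}

A \emph{marked type} $\tau$ is a type with a marking, up to isomorphism, in which $e_i$ has a left end of the weight prescribed to $p_i$ for each $i\le\|\alpha\|$. By Lemma \ref{moments}, for each $\bp\in\Omega$ there is a unique drawing of $\tau$ with
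\begin{equation}\label{incid}
\mu_{e_i}=m_{e_i}\wedge p_i,\qquad i=1,\dots,r .
\end{equation}
(For a boundary point $m_{e_i}$ is horizontal, and only the ordinate of $p_i$ enters.) This gives a linear surjection from $\Omega$ onto the space of drawings. Sliding a finite point $p_i$ along $L_{e_i}$ does not change the drawing.

For a finite point $p_i$ and an endpoint $v$ of $e_i$, orient $e_i$ away from $v$ and write $p_i=z_v+t_{i,v}m_{e_i}$. The $\ell_e$ and the $t_{i,v}$ are linear forms on $\Omega$, the \emph{defining forms} of $\tau$. Let $U_\tau$ be the open cone on which all of them are positive. Only finitely many of these cones are nonempty.

\begin{lemma}\label{generic}
The following holds for $\bp$ outside finitely many hyperplanes. If a positive drawing of a type $\Gam$ passes through $\bp$, then its image is a nodal curve with normalization $\Gam$, each $p_i$ lies on exactly one edge $e_i$, and these edges form a marking.
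\end{lemma}

\begin{proof}
Choose an edge $e_i$ through each $p_i$, of the prescribed weight if $p_i$ is a boundary point. By (\ref{incid}), a linear dependence among the $r$ forms $\mu_{e_i}$ would give a nontrivial linear equation on $\bp$. There are finitely many choices of $\Gam$ and the $e_i$; exclude one such hyperplane for each dependent choice. Then the $e_i$ form a marking.

For a set $A$ of edges of a marked type, the drawings in which the lines $L_e$, $e\in A$, have a common point form a linear subspace. Whenever it is proper, exclude a hyperplane containing its preimage in $\Omega$. Now let $z$ have several preimages under $h$. The lines of the edges through $z$ must then have a common point in \emph{every} drawing. But by Lemma \ref{extend} the components of $\Gam_z$ can be translated independently. So there are just two components, they have no vertices, and they are not parallel. Thus the curve is nodal, with normalization $\Gam$.

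In particular, distinct left ends have distinct ordinates. If a finite point $p_i$ lies on a second edge $f$, then $f$ is not parallel to $e_i$, and $m_f\wedge p_i=\mu_f(\bp)$. Sliding $p_i$ along $L_{e_i}$ changes only the left side. So this equation defines a hyperplane, which we also exclude.
\end{proof}

Call such configurations \emph{generic}. For generic $\bp$, the nodal curves through $\bp$ correspond bijectively to the marked types $\tau$ with $\bp\in U_\tau$.

Put $[k]=\sin(\pi k/2)$ and $M(\tau)=\prod_v[A_v]$, where $A_v=|m_e\wedge m_{e'}|$ for two edges $e,e'$ at $v$. Let $w_1,w_2,w_3$ be the weights at $v$. If one of them is even, then so is $A_v$, and $[A_v]=0$. If all are odd and the dual triangle has $s_v$ interior lattice points, then Pick's formula $A_v=2s_v+w_1+w_2+w_3-2$ gives $[A_v]=(-1)^{s_v}[w_1][w_2][w_3]$. Each bounded edge meets two vertices, so $W(T)=\varepsilon M(\tau)$, where the sign $\varepsilon=\prod_{\text{ends}}[w]$ depends only on the degree. Hence, for generic $\bp$, each of the two numbers in Theorem \ref{inv} equals
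\begin{equation}\label{count}
\varepsilon\sum_\tau M(\tau)\,\mathbf 1_{U_\tau}(\bp),
\end{equation}
where $\tau$ is subject to the relevant condition on components.

Consider the kernels of the defining forms of all nonempty cones $U_\tau$. In the next two subsections, $\bp$ lies on exactly one of these hyperplanes, $\Pi$. Only the terms with $\bp\in\partial U_\tau$ can jump near $\bp$. For such $\tau$, all defining forms are nonnegative at $\bp$, and those that vanish there are positive multiples of one another. We say that $\tau$ is of the \emph{first kind} if some $t_{i,v}$ vanishes at $\bp$, and of the \emph{second kind} otherwise.

\subsection{First bifurcation}

\begin{lemma}\label{first}
The marked types of the first kind fall into pairs $\tau,\tau'$ that differ only in the marking, with $U_\tau$ and $U_{\tau'}$ on opposite sides of $\Pi$.
\end{lemma}

\begin{proof}
Let $t=t_{i,v}$ vanish at $\bp$, and put $e=e_i$. Orient the edges at $v$ away from $v$. Sliding $p_i$ in the direction $m_e$ increases $t$ and increases no other defining form. So all the other forms are positive at $\bp$.

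The fundamental cycle $\gamma$ of $e$ passes through $v$ along $e$ and an unmarked edge $e'$. Let $f$ be the third edge at $v$. Marking $e'$ in place of $e$ gives a marked type $\tau'$, in which $\gamma$ is the fundamental cycle of $e'$. Since $p_i=z_v\in L_{e'}$, the drawings of $\tau$ and $\tau'$ at $\bp$ coincide. So all defining forms of $\tau'$ are positive at $\bp$, except its own form $t'=t'_{i,v}$.

At any $\bq\in\Omega$ the two drawings have the same moments on all $e_j$, $j\ne i$. They therefore differ by a multiple of $\gamma$, and have the same moment $\mu_f(\bq)$. Thus
$$t(\bq)\;m_f\wedge m_e=m_f\wedge q_i-\mu_f(\bq)=t'(\bq)\;m_f\wedge m_{e'} .$$
Balancing gives $m_f\wedge m_{e'}=-m_f\wedge m_e\ne0$, so $t'=-t$. Hence $\tau'$ is of the first kind and lies on the other side. The same construction takes $\tau'$ back to $\tau$.
\end{proof}

\subsection{Second bifurcation}

Let $\tau$ be of the second kind. A bounded marked edge has length $t_{i,v}+t_{i,w}>0$ at $\bp$. So the edges of length zero are unmarked and contain no cycle, and each $\Gam_z$ is a forest. A forest can be drawn with arbitrary lengths. By Lemma \ref{extend}, the lengths of the bounded edges of $\Gam_z$ are therefore linearly independent forms on $\Omega$. They are also proportional, so there is at most one of them.

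Thus the edges of length zero are disjoint. Contracting them gives a graph $\Gam_0$, equipped with vectors and a marking, whose vertices are trivalent or four-valent. The number of four-valent vertices will not matter.

\begin{lemma}\label{second}
The marked types of the second kind with a given $\Gam_0$ have the same total multiplicity $\sum M(\tau)$ on the two sides of $\Pi$.
\end{lemma}

\begin{proof}
Each of these types is a \emph{resolution} of $\Gam_0$: at every four-valent vertex, the edges are split into two pairs joined by a new edge. Different splittings give different marked types, because $\Gam_0$ has no automorphisms. Indeed, an automorphism fixes $\infty$ and the endpoints of the marked edges, hence every leaf of the spanning tree. Cycles of $\hG_0$ extend uniquely over the new edges. So the marking remains a marking, and the moments $\mu_e(\bq)$ of the old edges do not depend on the resolution.

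At a four-valent vertex $v$, let $m_1,\dots,m_4$ and $\mu_1,\dots,\mu_4$ be the outgoing vectors and moments. Put
$$a=m_1\wedge m_2,\quad b=m_2\wedge m_3,\quad c=m_3\wedge m_1,\quad \Lambda_v=a\mu_3+b\mu_1+c\mu_2 .$$
Then $am_3+bm_1+cm_2=0$ and $m_3\wedge m_4=b-c$. The splitting $12|34$ is permitted in a type exactly when $D=a(b-c)$ is nonzero. If its vertex carrying the edges $1,2$ is drawn at $z$, the other vertex is at $z+\ell(m_3+m_4)$, where $\ell$ is the new length. So $\mu_1=m_1\wedge z$, $\mu_2=m_2\wedge z$ and $\mu_3=m_3\wedge z+\ell(b-c)$, whence
$$\Lambda_v=D\,\ell .$$
The two new vertices contribute the factor $[\,|a|\,]\,[\,|b-c|\,]=\sign(D)\,[a]\,[b-c]$ to $M$. The other two splittings arise by permuting $1,2,3$ cyclically, which permutes $a,b,c$ and preserves $\Lambda_v$. Let $S_v(+)$ and $S_v(-)$ be the sums of these factors over the splittings with $D>0$ and $D<0$. Since $[a][b-c]=0$ when $D=0$, the addition formula for the sine gives
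\begin{equation}\label{sine}
S_v(+)-S_v(-)=[a][b-c]+[b][c-a]+[c][a-b]=0 .
\end{equation}

The form $\Lambda_v$ has kernel $\Pi$, being a nonzero multiple of a vanishing length of $\tau$. At $\bp$ the four lines at $v$ meet in one point, and in any resolution both new vertices are drawn there. So the defining forms other than the new lengths keep their positive values at $\bp$. A configuration $\bq\notin\Pi$ near $\bp$ therefore lies in the cone of a resolution exactly when $D\,\Lambda_v(\bq)>0$ at every four-valent $v$. The total multiplicity at $\bq$ is
$$\prod_{v\text{ trivalent}}[A_v]\prod_{v\text{ four-valent}}S_v(\sign\Lambda_v(\bq)),$$
and by (\ref{sine}) it does not depend on the side.
\end{proof}

\subsection{Proof of Theorem \ref{inv}}

The sum (\ref{count}) is constant on the chambers of our hyperplane arrangement. Any two chambers are joined by a path that crosses one hyperplane at a time. Neither a change of marking nor a change of resolution affects the way the ends are distributed among components. By Lemmas \ref{first} and \ref{second}, the sum does not change at a crossing. \qed

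\section{Proof of the recursive formulas}

\subsection{Auxiliary lemmas}

From now on the sides of all polygons have slopes $0$, $-1$ or $\infty$. Thus a non-horizontal end is either \emph{upward}, with vector $(0,1)$ or $(1,1)$, or \emph{downward}, with vector $(-1,-1)$ or $(0,-1)$. A \emph{curve for} $(\Del,\alpha,\beta,g)$ is a positive drawing of a type of this degree and genus through a given generic configuration, with no condition on components. By Lemma \ref{generic} it is automatically nodal, and the points define a marking. A \emph{floor} is a connected component of the union of the non-horizontal edges of $\Gam$. Every vertex lies on a floor.

\begin{lemma}\label{floors}
Let all points of the configuration have ordinates in $(-1,1)$.
\begin{enumerate}
\item[(i)] Every floor has a marked edge. A floor with only one marked edge projects homeomorphically onto the $y$-axis.
\item[(ii)] Every vertex has its ordinate in $(-1,1)$. Its abscissa differs from that of any marked point on its floor by less than a constant $C=C(\Del,\alpha,\beta,g)$.
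\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each vertex has an edge going up and an edge going down. So each non-horizontal edge lies on a path along which $y$ increases from $-\infty$ to $+\infty$. This path is a cycle of $\hG$, hence contains a marked edge. If the floor has only one marked edge, all such paths in it coincide with the fundamental cycle of that edge.

(ii) Let $G$ be a component of the graph formed by the vertices with $y\ge1$ and the edges between them. These edges are unmarked, so $G$ is a tree and at least three further edges leave it. Those that do not go down are unmarked ends. There is at most one such end, since two would close an unmarked cycle in $\hG$, and the second coordinate of its vector is at most $1$. The other outgoing vectors have second coordinates at most $-1$. This contradicts balancing. The case $y\le-1$ is symmetric. A vertex is therefore joined to any marked point of its floor by non-horizontal segments inside the strip $|y|<1$. Since there are finitely many types, the number and the widths of these segments are bounded.
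\end{proof}

\begin{lemma}\label{peel}
Let $\Del\in\Xi$ be two-dimensional. The allowed sets $\daleth$ correspond bijectively to the pairs $(u,d)$ of an upward and a downward vector occurring in $\Del^{\alpha,\beta}$. The non-left ends for $l_\daleth(\Del)$ are those for $\Del$, with one $u$ and one $d$ removed.
\end{lemma}

\begin{proof}
From left to right, the upper boundary of $\Del$ consists of a side with normal $(0,1)$ and a side with normal $(1,1)$, one of which may be absent. The inequality $x\ge1$ shortens the first side present by one unit. If both are present, adding $y\le y_1-1$ restores the length of the first and shortens the second. The lower boundary behaves in the same way. The right face is unchanged and $|\sigma'|\ge|\sigma|-1\ge0$, so the new boundaries do not cross.
\end{proof}

Let $(\Del,\alpha,\beta,g)$ be as in Theorem \ref{multi}. If $n\le0$, both sides of both recursions vanish: the left sides by Lemma \ref{floors}(i), and the right sides because the terms of the two sums involve $n-1<0$ finite points and (\ref{E}) is empty. So let $n\ge1$.

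Take $C\ge2|\sigma|+2$ that serves in Lemma \ref{floors} for $(\Del,\alpha,\beta,g)$ and for the finitely many quadruples in Lemma \ref{cut} below. Choose $\bp$ with all ordinates in $(-1,1)$, with one finite point $q$ of abscissa less than $-1-2C$, and with the other finite points of abscissas in $(-1,1)$. By avoiding finitely many hyperplanes, we make $\bp$ and all configurations derived from it below generic. In the same way we ensure that all points have different ordinates, and that no left end of a curve $T'$ below has the ordinate of $q$ or of a discarded boundary point. This is possible because the ordinates of the ends of $T'$ are linear forms in the retained points.

\begin{lemma}\label{cut}
Consider the curves $T$ for $(\Del,\alpha,\beta,g)$ through $\bp$ with odd weights only.

{\rm(a)} Those with $q$ on a horizontal edge are exactly the curves with odd weights for $(\Del,\alpha+\theta_k,\beta-\theta_k,g)$, $\beta_k>0$, where $q$ is replaced by the boundary point of the same ordinate and of weight $2k-1$.

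{\rm(b)} Those with $q$ on a floor $F$ correspond bijectively to the following data:
\begin{itemize}
\item an allowed set $\daleth$, and $\alpha',\beta',g'$ satisfying {\rm(\ref{cond})};
\item a set of retained boundary points, with weights $\alpha'$;
\item a curve $T'$ with odd weights for $(l_\daleth(\Del),\alpha',\beta',g')$, through these points and the finite points other than $q$;
\item a set $\mathcal E$ of free left ends of $T'$, with weights $\beta'-\beta$.
\end{itemize}
Here $W(T)=W(T')$. The component of $T$ through $q$ is formed from $F$ and the components of $T'$ that meet $\mathcal E$; the other components of $T$ and $T'$ coincide. The component through $q$ is a straight line exactly when $(\alpha',\beta')=(\alpha,\beta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{floors}, in all the curves considered, the vertices of a floor through $q$ lie to the left of the line $x=-1-C$, and all other vertices lie to its right.

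(a) Here all vertices are to the right of $q$. So $q$ lies on a left end, which is free because marked edges are distinct. Conversely, in a curve through the modified configuration all vertices are to the right of $q$, so the end through the new boundary point contains $q$.

(b) The point $q$ is the only marked point on $F$, so $F$ is a monotone path from a downward end $d$ to an upward end $u$. One horizontal edge leaves each vertex of $F$. If it goes to the left, it meets no vertex and is an end. This end is marked, since otherwise it would form an unmarked cycle with the part of $F$ leading away from $q$. Its mark is a boundary point, since the other finite points lie to the right.

Delete $F$ and these left ends, and discard their boundary points. Prolong the edges that went to the right from $F$ into left ends, and let $\mathcal E$ be the set of these ends. The result is $T'$. Its Newton polygon is given by Lemma \ref{peel}. The graph of $T$ is recovered by attaching a tree at $\|\beta'-\beta\|$ points, so $g=g'+\|\beta'-\beta\|-1$.

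Conversely, the data determine $F$. Oriented upwards, it starts with the vector $-d$. Its vector increases by $(w,0)$ at the ordinate of each discarded point of weight $w$, and decreases by $(w,0)$ at the ordinate of each end of weight $w$ in $\mathcal E$. The final vector is $-d+(|\sigma|-|\sigma'|,0)$, which equals $u$ because both degrees sum to zero. This fixes $F$ up to a horizontal translation, and $q\in F$ fixes the translation. The vectors of $F$ have the form $(j,1)$ with $|j|\le|\sigma|+1$, so its vertices lie to the left of $x=-1-C$. We can therefore cut off the ends in $\mathcal E$ at $F$ without losing a vertex or a finite point, and attach left ends at the discarded ordinates. This gives a positive drawing through $\bp$, and the two constructions are mutually inverse.

The edges of $F$ have weight $1$. The triangles dual to its vertices have width $1$, hence no interior lattice points. So $W(T)=W(T')$. The statements on components follow from the construction, since $F$ has $\|\alpha-\alpha'\|+\|\beta'-\beta\|$ vertices.
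\end{proof}

Finally, $\hG$ is the wedge at $\infty$ of the corresponding graphs of the components, so a marking restricts to a marking of each component. Hence a curve is the same as a collection of irreducible curves through the parts of a partition of the configuration, each part having the number of points required by the degree and genus of its curve.

\subsection{Proof of Theorem \ref{multi}}

By Lemma \ref{cut}(a), the first sum in (\ref{rec}) is the contribution to $W(\Del,\alpha,\beta,g)$ of the curves with $q$ on a horizontal edge.

In Lemma \ref{cut}(b) there are $\binom\alpha{\alpha'}$ choices of retained points and $\binom{\beta'}\beta$ choices of $\mathcal E$. Let $K$ be the component of $T$ through $q$. Every component of $T'$ has a left end if and only if every component of $T$ other than $K$ has one. In that case $T'$ is empty or $|\sigma'|>0$, so $\daleth$ is admissible. Thus the second sum counts, with multiplicity $W(T)$, the curves in which $q$ lies on a floor, $K$ is not a straight line, and all the other components have left ends.

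Those in which $K$ also has a left end make up the rest of $W(\Del,\alpha,\beta,g)$. In the others, the Newton polygon $\Del_0$ of $K$ is two-dimensional and its leftmost face is a vertex. Conversely, if $K$ has such a polygon, then $q$ is not on a left end, and so lies on a floor. Choosing the $n_0-1$ further points on $K$, then $K$, and then the rest of $T$, we find that these curves contribute (\ref{E}).

The two sides of $\Del_0$ at its leftmost vertex must have normals $(0,1)$ and $(-1,-1)$. So $E=0$ unless $\Del$ has both. \qed

\subsection{Proof of Theorem \ref{irr}}

The first sum again comes from Lemma \ref{cut}(a). In part (b), $T$ is irreducible exactly when every component of $T'$ meets $\mathcal E$; then $\daleth$ is admissible. Number the $\nu$ components of $T'$, which can be done in $\nu!$ ways. Let the $i$-th one be a curve for $(\Del^{(i)},\alpha^{(i)},\beta^{(i)},g^{(i)})$, and let its ends in $\mathcal E$ have weights $\widetilde\beta^{(i)}$. Since $g'-1=\sum(g^{(i)}-1)$, conditions (\ref{cond}) become those listed in the theorem. The two multinomial coefficients count the ways to distribute the boundary points and the $n-1$ finite points among the components. The product counts the components themselves, with their multiplicities, and the choices of $\mathcal E$. \qed

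\section{Concluding remarks}

\subsection{Other multiplicities}

Lemmas \ref{first} and \ref{second} hold for any degree, and use only that $[k]$ is an odd function of $k$ satisfying (\ref{sine}). Taking $[k]=k$, or $[k]=(y^{k/2}-y^{-k/2})/(y^{1/2}-y^{-1/2})$, one obtains by the same proof the invariance of the complex count \cite{GM1} and of the Block--G\"ottsche count \cite{IM,BG}.

\subsection{The correction term is necessary}\label{counter}

Let $\Del$ have vertices $(0,1),(1,0),(1,2),(0,2)$, and let $\alpha=(1)$, $\beta=0$, $g=-1$. A curve of genus $-1$ has at least two components, and there is only one left end. Hence $W(\Del,\alpha,\beta,g)=0$. The first sum in (\ref{rec}) is empty. In the second, $\daleth=\varnothing$ and $l_\daleth(\Del)$ is a vertical segment of length $2$. The only nonzero term has $\alpha'=\beta'=(1)$ and $g'=-1$, and it equals $1$. So the formula without $E$ reads $0=1$. The curve responsible is the union of a horizontal line and a tripod with ends $(1,0)$, $(0,1)$, $(-1,-1)$. For the hexagon with unit sides and the same $\alpha,\beta,g$, one finds $W=0$ and $E=3$.

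There is also a misprint in the initial values of \cite{IKS}: for a point, the value $W=1$ belongs to $g=1$, not to $g=0$. This is the value needed in (\ref{rec}) to count a single tropical line.

\end{document}
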